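\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hmu}{\widehat{\mu}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\card}{Card}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Spectra of tame Laurent polynomials, Kummer covers and Hertling's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Douai's formula for the variance of the spectrum at infinity to all tame functions. We then study the global version of Hertling's conjecture for tame Laurent polynomials, with no nondegeneracy assumption. The conjecture is true in two variables, where Noether's formula becomes an inequality, and it is false in $n$ variables for every $n\geq 4$. In every dimension it becomes true after the substitution $x_i\mapsto x_i^k$ with $k$ large. More precisely, the spectra obtained in this way converge to a measure which dominates K.~Saito's distribution in the convex order, with equality exactly for nondegenerate polynomials. The domination is proved by reduction modulo $p$, and it holds on every smooth closed subvariety of a torus.
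\end{abstract}

\section{Introduction}

The formula of Libgober and Wood \cite{LW} computes the second moment of the Hodge numbers of a projective manifold of dimension $n$ from the Chern numbers $c_n$ and $c_1c_{n-1}$. Batyrev \cite{Ba} gave a stringy version of it, and Douai found its counterpart for Laurent polynomials. Let $f$ be a convenient and nondegenerate Laurent polynomial in $n$ variables, with simplicial Newton polytope $P$ and spectrum at infinity $\alpha_1\leq\dots\leq\alpha_\mu$. The main theorem of \cite{D1} is the identity
\begin{equation}\label{eq:Douai}
\sum_{i=1}^{\mu}\Big(\alpha_i-\frac n2\Big)^2=\frac n{12}\,\mu+\frac16\,\hmu_P ,
\end{equation}
where $\hmu_P$ is computed on a toric resolution. If $P$ is a Fano polygon, $\hmu_P$ is the normalized volume $\mu_{P^\circ}$ of the polar polygon, and (\ref{eq:Douai}) generalizes Noether's formula.

The motivation is the global version of Hertling's conjecture (\cite[Remark 4.15]{DS}, \cite[Section 9]{D1}). It predicts that the variance $V(f):=\frac1\mu\sum_i(\alpha_i-\frac n2)^2$ of a tame function is at least $(\alpha_\mu-\alpha_1)/12$. For a tame Laurent polynomial this reads
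\begin{equation}\label{eq:conj}
V(f)\geq\frac n{12}.
\end{equation}
The recent paper \cite{D2} checks (\ref{eq:conj}) for reflexive polytopes of dimension at most four. Hertling's conjecture for germs \cite{He} holds for plane curves \cite{Br} and has just been disproved in four variables, see \cite{BKL} and the references there.

The results of \cite{D1} and \cite{D2} rely on nondegeneracy, which ensures that the spectrum can be read off from $P$. Our aim is to find out what happens when $f$ is only tame. We first extend (\ref{eq:Douai}) to every tame function on an affine manifold (Theorem \ref{theo:formula}). For a tame Laurent polynomial $f$ we then prove the following.
\begin{itemize}
\item {\em The conjecture holds on all large Kummer covers, in every dimension.} Put $f_k(x)=f(x_1^k,\dots,x_n^k)$. The normalized spectra of the $f_k$ converge to a probability measure $\sigma_f$, and
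\begin{equation}\label{eq:convex}
\int\varphi\,d\sigma_f\ \geq\ \int_{[0,1]^n}\varphi(t_1+\dots+t_n)\,dt
\end{equation}
for {\em every} continuous convex function $\varphi$ on $[0,n]$ (Theorem \ref{theo:convex}, which also applies to smooth closed subvarieties of tori). For $\varphi(\alpha)=(\alpha-\frac n2)^2$ the right hand side is $n/12$, and equality holds if and only if $f$ is nondegenerate. In all cases $V(f_k)>n/12$ for large $k$ (Theorem \ref{theo:virtual}).
\item {\em The conjecture holds for $n=2$.} More precisely, we have (Theorem \ref{theo:Noether})
\begin{equation}\label{eq:Noether}
\sum_{i=1}^\mu(\alpha_i-1)^2\ \geq\ \frac{\mu}6+\frac{\mu_{P^\circ}}6 .
\end{equation}
\item {\em The conjecture fails for every $n\geq4$}, so that the covers cannot be dispensed with. For instance,
\begin{equation}\label{eq:example}
f=\sum_{i=1}^3\big(y_i+y_i^{-4}\big)+y_1y_2y_3\,\big(x-2+x^{-1}\big)^m
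\end{equation}
is tame on $(\C^*)^4$ and violates (\ref{eq:conj}) as soon as $m\geq1686$ (Theorem \ref{theo:example} and Corollary \ref{coro:false}).
\end{itemize}
Thus (\ref{eq:conj}) is decided for every $n\neq3$. We leave the case $n=3$ open.

Section \ref{sec:framework} collects the facts from irregular Hodge theory that we need, and the variance formula is proved in Section \ref{sec:formula}. The three statements above are the subject of Sections \ref{sec:limit}, \ref{sec:Noether} and \ref{sec:counter} respectively.

Several ideas come from earlier work. The Riemann--Roch computation of Section \ref{sec:formula} follows the pattern of \cite{LW}. A logarithmic formula of this kind for germs is given in \cite{BKL}, and irregular Hodge numbers are computed in \cite{QZ} for reduced pole divisors. Corollary \ref{coro:toric} extends an identity of Batyrev and Schaller \cite{BS}. The measure on the right of (\ref{eq:convex}) was introduced for germs by K.~Saito \cite{Sa}, and Almir\'on and Schulze \cite{AS} obtained it as a limit by dilating the Newton diagram of a nondegenerate germ. Our proof of (\ref{eq:convex}) uses a variant of the conjugate filtration, which relates de Rham and Higgs complexes in characteristic $p$, see \cite{OV}. Frobenius powers of Jacobian ideals are used by Ma and Zuo \cite{MZ} to compare Milnor and Tjurina numbers.

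\section{Tame functions and logarithmic complexes (framework)}\label{sec:framework}

\subsection{Tameness}

Let $U$ be a smooth complex affine variety of pure dimension $n\geq1$ and let $f$ be a regular function on $U$. In this text {\em tame} means cohomologically tame \cite[Section 8]{Sab}: there are an open embedding $j:U\to\overline U$ and a projective extension $\bar f:\overline U\to\C$ of $f$ such that the vanishing cycles $\phi_{\bar f-t}Rj_*\Q_U$, $t\in\C$, are supported on finite subsets of $U$.

Assume that $f$ is tame. By \cite{Sab}, the space $\Omega_f:=\Omega^n(U)/df\wedge\Omega^{n-1}(U)$ has finite dimension $\mu$, and $H^i(U,f^{-1}(t);\Q)=0$ for $i\neq n$ and general $t$. Moreover, the spectrum at infinity $\alpha_1\leq\dots\leq\alpha_\mu$ lies in $[0,n]$ and is symmetric about $n/2$. We assume $\mu>0$ whenever we divide by $\mu$.

\subsection{Compactifications}

Let $X$ be a smooth projective compactification of $U$ whose boundary $D=\sum_iD_i$ has simple normal crossings. We denote by $F=\sum_iN_iD_i$, $N_i\geq0$, the pole divisor of $f$, and by $Z$ the closure of a general fibre $f^{-1}(t_0)$. We say that $X$ is {\em nondegenerate} if $D+Z$ has simple normal crossings and $Z$ is smooth. This is the case if $f$ extends to a morphism $X\to\PP^1$. On a nondegenerate compactification, $df$ is a section of $\Omega^1_X(\log D)(F)$ which vanishes nowhere along $F$.

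Let $\lambda\geq0$ and let $E$ be a real divisor supported on $D$. We define the complex $K_{\lambda,E}$, with differential $df\wedge$, by
\[
K^q_{\lambda,E}=\Omega^q_X(\log D)\big(\lfloor(\lambda-n+q)F+E\rfloor\big)\quad\text{if }q\geq n-\lambda,\qquad K^q_{\lambda,E}=0\quad\text{otherwise}.
\]
We put $K_\lambda=K_{\lambda,0}$ and $h(\lambda,E)=\dim\HH^n(X,K_{\lambda,E})$. The following result is known.

\begin{proposition}\label{prop:Hodge}
Let $f$ be tame and let $X$ be nondegenerate. Then $\HH^i(X,K_\lambda)=0$ for $i\neq n$, and $h(\lambda,0)=\card\{i:\alpha_i\leq\lambda\}$.
\end{proposition}

\noindent Indeed, with the differential $d+df$ the same sheaves form the step of index $n-\lambda$ of Yu's irregular Hodge filtration \cite{Yu}. By \cite[Theorems 1.2.2, 1.3.2 and Section 1.4]{ESY}, this filtration degenerates at $E_1$, and the two differentials give hypercohomology groups of the same dimension. For a tame function the jumps of the filtration are the spectral numbers \cite[Section 8.e]{SY}. Any nondegenerate compactification may be used, by \cite{CY}.

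\subsection{Laurent polynomials}\label{sec:Laurent}

Let $U=(\C^*)^n$ and let $P$ be the Newton polytope of $f$. We write $\mu_P=n!\vol(P)$ and $P^\circ=\{u:\langle u,P\rangle\leq1\}$. Following \cite{K}, $f$ is {\em convenient} if $0$ is an interior point of $P$, and {\em nondegenerate} if the polynomials attached to the proper faces of $P$ have no critical point in $U$.

On any compactification as above, $\omega_0=\bigwedge_j dx_j/x_j$ spans $H^0(X,\Omega^n_X(\log D))$. Let $A_i\geq0$ be the order of vanishing of this section along $D_i$. Recall that $A_i=0$ if and only if $D_i$ defines a toric valuation. In this case we denote by $v_i$ the primitive vector such that each monomial $x^a$ has pole order $\langle v_i,a\rangle$ along $D_i$. The pole order of $f$ is then $\max_P\langle v_i,\cdot\rangle$.

\begin{lemma}\label{lemma:convenient}
A tame Laurent polynomial is convenient, and it satisfies $\alpha_1=0$ and $\alpha_\mu=n$.
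\end{lemma}

\begin{proof}
Choose $X$ nondegenerate. We have $h(0,0)=1$, so $\alpha_1=0$, and $\alpha_\mu=n$ by symmetry. Hence $\HH^n(X,K_n/K_{n-\varepsilon})\neq0$ for small $\varepsilon>0$. The terms of this quotient are $\OO_X$ and the restrictions of $\Omega^q_X(\log D)(qF)$, $q\geq1$, to $F_{\rm red}$. The Koszul complex of $df$ is exact on $F_{\rm red}$, so the quotient is quasi-isomorphic to $\OO_X(-F_{\rm red})$. By Serre duality $\Omega^n_X(F_{\rm red})$ has a nonzero section, which must be a multiple of $\omega_0$. Thus $N_i>0$ whenever $A_i=0$. Every primitive vector $v$ occurs as some $v_i$ for a suitable $X$, so $\max_P\langle v,\cdot\rangle>0$ for all such $v$.
\end{proof}

\section{A formula for the variance}\label{sec:formula}

\subsection{Libgober--Wood's formula for tame functions}

\begin{definition}
Let $X$ be a nondegenerate compactification. Let $c_q$ be the Chern classes of $\Omega^1_X(\log D)$ and let $\gamma_q=\sum_{r=0}^qc_rF^{q-r}$. Put $I_+=\{i:N_i>0\}$ and $I_0=\{i:N_i=0\}$. We define
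\begin{multline}\label{eq:hmu}
\hmu_f:=c_1\gamma_{n-1}+\sum_{i\in I_+}\frac{D_i\,c_{n-1}}{N_i}\\
+\Big(\sum_{\substack{i<j\\ i,j\in I_+}}\frac{\gcd(N_i,N_j)^2}{N_iN_j}D_iD_j+\sum_{i\in I_0}D_i^2+3\sum_{\substack{i<j\\ i,j\in I_0}}D_iD_j\Big)\gamma_{n-2}.
\end{multline}
\end{definition}

\noindent Since $Z$ is linearly equivalent to $F$, the $\gamma_q$ are the Chern classes of $\Omega_X^1(\log(D+Z))$. Let $D_J^\circ$ be the set of points which lie on $D_i$ exactly for $i\in J$. The logarithmic Gauss--Bonnet formula gives
\begin{equation}\label{eq:GB}
\gamma_{n-|J|}\prod_{i\in J}D_i=(-1)^{n-|J|}\chi(D_J^\circ\setminus Z).
\end{equation}

\begin{theorem}\label{theo:formula}
Let $f$ be a tame function on a smooth affine variety of dimension $n$. Then
\[
\sum_{i=1}^\mu\Big(\alpha_i-\frac n2\Big)^2=\frac n{12}\,\mu+\frac16\,\hmu_f .
\]
\end{theorem}

\begin{proof}
For $t>0$, Proposition \ref{prop:Hodge} gives
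\begin{align*}
\sum_ie^{-t\alpha_i}&=t\int_0^\infty e^{-t\lambda}(-1)^n\chi(K_\lambda)\,d\lambda\\
&=\sum_q(-e^{-t})^{n-q}\;t\int_0^\infty e^{-t\lambda}\chi\big(\Omega^q_X(\log D)(\lfloor\lambda F\rfloor)\big)\,d\lambda .
\end{align*}
Let $\xi_1,\dots,\xi_n$ be the Chern roots of $\Omega^1_X(\log D)$, and put
\[
B(\lambda,s)=\frac{s\,e^{-\{\lambda\}s}}{1-e^{-s}}=\sum_{r\geq0}B_r(\{\lambda\})\frac{(-s)^r}{r!},
\]
where $\{\lambda\}$ is the fractional part and the $B_r$ are the Bernoulli polynomials. By the residue sequence,
\[
{\rm ch}\big(\OO(\lfloor\lambda F\rfloor)\big)\,{\rm td}(X)=e^{\lambda F}\prod_j\frac{\xi_j}{e^{\xi_j}-1}\prod_iB(N_i\lambda,D_i).
\]
If $\psi$ is $1$-periodic, then $\int_0^\infty e^{-s\lambda}\psi\,d\lambda=s^{-1}\int_0^1B(\lambda,s)\psi\,d\lambda$. We apply this with $s=t-F$. The Hirzebruch--Riemann--Roch theorem then gives
\[
\sum_ie^{-t(\alpha_i-n/2)}=\int_X\frac t{t-F}\prod_j\frac{\xi_j\sinh((\xi_j+t)/2)}{\sinh(\xi_j/2)}\int_0^1B(\lambda,t-F)\prod_iB(N_i\lambda,D_i)\,d\lambda .
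\]
Give degree one to $t$. The right hand side is $\int_X\big(\sum_q\gamma_qt^{n-q}\big)R$, where
\[
R=\Big(1+\frac{nt^2}{24}+\frac{tc_1}{12}+\text{terms of degree}\geq4\Big)\int_0^1B(\lambda,t-F)\prod_iB(N_i\lambda,D_i)\,d\lambda .
\]
The coefficient of $t^r$ comes from the part $R_r$ of degree $r$ of $R$. In particular $\mu=\gamma_n$.

We have $B_1(0)=-\frac12$ and $B_2(0)=\frac16$. For positive integers $M$, $N$, $r$ we have $\int_0^1B_r(\{N\lambda\})d\lambda=0$, and the Fourier series of $B_1$ gives
\[
\int_0^1B_1(\{M\lambda\})B_1(\{N\lambda\})\,d\lambda=\frac{\gcd(M,N)^2}{12MN}.
\]
Therefore $12R_2$ is the sum of $\frac n2t^2+tc_1+(t-F)\sum_{i\in I_+}D_i/N_i$ and of the bracket in (\ref{eq:hmu}). Since $\gamma_{n-1}-F\gamma_{n-2}=c_{n-1}$, comparing the coefficients of $t^2$ proves the theorem.
\end{proof}

\noindent In particular $\hmu_f$ is independent of $X$, and it equals $\hmu_P$ under the assumptions of (\ref{eq:Douai}).

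\subsection{The nondegenerate case}

The {\em length} $\ell$ of a rational segment is measured in units of the primitive lattice vector parallel to it. The {\em weight} $w(\Theta)$ of a lattice polytope $\Theta$ whose affine span avoids $0$ is the normalized volume of the pyramid ${\rm conv}(0,\Theta)$ in its linear span. For a simplex, this is the gcd of the maximal minors of the matrix of its vertices.

\begin{corollary}\label{coro:toric}
Let $f$ be a convenient and nondegenerate Laurent polynomial. If $n\geq2$, then
\[
\hmu_f=\sum_\Theta w(\Theta)\,\ell(\Theta^\circ),
\]
where $\Theta$ runs over the faces of codimension two of $P$ and $\Theta^\circ$ is the dual edge of $P^\circ$. If $n=1$ and $P=[-N_1,N_2]$, then $\hmu_f=1/N_1+1/N_2$.
\end{corollary}

\begin{proof}
Such an $f$ is tame, see \cite{DS}. Let $X$ be a smooth projective toric variety whose fan refines the normal fan of $P$. It is nondegenerate, $I_0$ is empty and $c_q=0$ for $q>0$. This settles the case $n=1$. For $n\geq2$ only the terms containing a gcd remain in (\ref{eq:hmu}).

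Suppose that $D_i$ meets $D_j$. Then $D_iD_jF^{n-2}$ is the normalized $(n-2)$-volume of the face $\Theta$ on which $(v_i,v_j)$ takes the value $(N_i,N_j)$. The vectors $v_i,v_j$ are part of a lattice basis. So the segment $[v_i/N_i,v_j/N_j]$ has length $\gcd(N_i,N_j)/(N_iN_j)$ and, if $\dim\Theta=n-2$, the pyramid over $\Theta$ has lattice height $\gcd(N_i,N_j)$. The segments attached to a given $\Theta$ subdivide $\Theta^\circ$.
\end{proof}

\section{The limit spectrum}\label{sec:limit}

In this section $f$ is tame on $U$, and $x_1,\dots,x_n$ are invertible regular functions on $U$ which form a system of local coordinates at each critical point of $f$. If $U$ is a smooth closed subvariety of a torus, $n$ general monomials have this property. We fix a compactification $X$ on which $f$ extends to a morphism to $\PP^1$. For $a\in\R^n$ we put $\dv x^a=\sum_ja_j\dv x_j$.

\subsection{Kummer covers}

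Let $U_k\to U$ be the \'etale cover of degree $k^n$ obtained by extracting $k$-th roots of $x_1,\dots,x_n$, and let $f_k$ be the pull-back of $f$.

\begin{lemma}\label{lemma:cover}
The function $f_k$ is tame. The number of its spectral numbers in $[0,\lambda]$ is $\sum_ah(\lambda,\dv x^a)$, where $a$ runs over $\{0,\frac1k,\dots,\frac{k-1}k\}^n$.
\end{lemma}

\begin{proof}
Normalize $\overline U$ in $U_k$. Vanishing cycles commute with finite direct images, so we have to consider those of $Rj_*L[n]$, where $L$ is a local system of rank $k^n$. They are perverse, and their local Euler characteristics are $k^n$ times those obtained for $L=\Q_U$. A perverse sheaf is zero on any open set where its local Euler characteristics vanish. Hence $f_k$ is tame.

The normalization of $X$ in $U_k$ is toroidal. Let $X'$ be a projective toroidal resolution of it, with boundary $D'$ and projection $\pi:X'\to X$. Then $\Omega^q_{X'}(\log D')=\pi^*\Omega^q_X(\log D)$, and the pole divisor of $f_k$ is $\pi^*F$. For real $s$ we have
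\[
R\pi_*\OO_{X'}(\lfloor s\,\pi^*F\rfloor)=\bigoplus_ax^a\,\OO_X(\lfloor sF+\dv x^a\rfloor),
\]
the higher direct images being zero by Demazure vanishing \cite[Section 9.3]{CLS}. Now apply Proposition \ref{prop:Hodge} on $X'$.
\end{proof}

The function $(\lambda,a)\mapsto h(\lambda,\dv x^a)$ is $\Z^n$-periodic in $a$, and it is constant on the cells of a locally finite arrangement of hyperplanes. After division by $k^n$, the sums in Lemma \ref{lemma:cover} are Riemann sums. So the uniform probability measures on the spectra of the $f_k$ converge weakly to the measure $\sigma_f$ on $[0,n]$ given by
\begin{equation}\label{eq:sigma}
\sigma_f([0,\lambda])=\frac1\mu\int_{[0,1]^n}h(\lambda,\dv x^a)\,da .
\end{equation}

\begin{definition}
The measure $\sigma_f$ is the limit spectrum of $f$, relative to $x_1,\dots,x_n$. Saito's distribution $\sigma^{(n)}$ is the image of the Lebesgue measure of $[0,1]^n$ under $t\mapsto t_1+\dots+t_n$.
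\end{definition}

\noindent Both measures have mean $n/2$, and $\sigma^{(n)}$ has variance $n/12$.

\subsection{Two estimates in characteristic $p$}

Choose $\omega_1,\dots,\omega_\mu\in\Omega^n(U)$ inducing a basis of $\Omega_f$, and an integer $e\geq0$ such that they are sections of $\Omega^n_X(\log D)(eD)$. Only finitely many complexes $K_{\lambda,E}$ occur for $\lambda\in[0,n]$ and $E=\varepsilon D-\dv x^a$ with $(\varepsilon,a)\in[0,1]^{n+1}$.

Spread out all these data over a finitely generated subring of $\C$. We obtain reductions to algebraically closed fields $\kappa$ of arbitrarily large characteristic $p>\max(n,e)$, for which $X$ is smooth, $U$ is affine and $D$ has simple normal crossings. We may also assume that the divisors $F$ and $\dv x_j$, the stated properties of the $x_j$ and the $\omega_i$, and the numbers $h(\lambda,E)$ of these finitely many complexes are preserved. In this subsection we work over such a field $\kappa$.

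Let $\tau$ be a variable and let $b$ be an integer with $0\leq b\leq np$. Put
\[
H=\Omega^n(U)[\tau]\Big/\Big(\tau^b\,\Omega^n(U)[\tau]+(d+\tau\,df\wedge)\,\Omega^{n-1}(U)[\tau]\Big).
\]
For $u\in\Lambda:=\{0,\dots,p-1\}^n$, let $W_u$ be the $\kappa[\tau]$-submodule of $H$ generated by $x^u\omega_1,\dots,x^u\omega_\mu$. We estimate its dimension over $\kappa$ from both sides. We write $s_+=\max(s,0)$ and $|\nu|=\sum_j\nu_j$.

\begin{lemma}\label{lemma:lower}
We have $\sum_{u\in\Lambda}\dim W_u\geq\mu\sum_{\nu\in\Lambda}(b-|\nu|)_+$.
\end{lemma}

\begin{proof}
Let $U'\subset U$ be the affine open set where $\omega_0=\bigwedge_jdx_j/x_j$ does not vanish. It contains the critical points of $f$. On $U'$ we have commuting derivations $\theta_j=x_j\partial/\partial x_j$, with $\theta_j^p=\theta_j$. Let
\[
T=\Omega^n(U')\big/\big((\theta_1f)^p,\dots,(\theta_nf)^p\big)\Omega^n(U').
\]
The forms $(\theta f)^\nu\omega_i:=\prod_j(\theta_jf)^{\nu_j}\omega_i$, $\nu\in\Lambda$, span $T$, because the $\omega_i$ span $T/\sum_j(\theta_jf)T=\Omega_f$. By flatness of Frobenius $\dim T=p^n\mu$, so these forms are a basis.

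The commuting operators $\nabla_j(g\omega_0)=(\theta_jg+\tau g\,\theta_jf)\omega_0$ act on $M=T[\tau]/\tau^bT[\tau]$. By Jacobson's formula,
\[
\nabla_j^p=\theta_j^p+\tau\,\theta_j^p(f)+\tau^p(\theta_jf)^p=\nabla_j\quad\text{on }M.
\]
Hence $M=\bigoplus_{u\in\Lambda}M_u$, where $M_u=\bigcap_j\ker(\nabla_j+u_j)$. The projections satisfy $\pr_0(x^u\omega)=x^u\pr_u(\omega)$. Moreover $\pr_0$ kills the image of each $\nabla_j$, so it defines a $\kappa[\tau]$-linear map $H\to M_0$. This map sends $W_u$ onto $x^u\sum_i\kappa[\tau]\pr_u(\omega_i)$. Therefore
\[
\sum_u\dim W_u\geq\dim M',\qquad\text{where } M'=\sum_{u,i}\kappa[\tau]\pr_u(\omega_i).
\]
The module $M'$ contains the $\omega_i$ and is stable under the $\nabla_j$. So it contains the elements
\[
\tau^r\nabla^\nu\omega_i=\tau^{r+|\nu|}(\theta f)^\nu\omega_i+\text{terms of lower degree in }\tau .
\]
Those with $\nu\in\Lambda$, $r\geq0$ and $r+|\nu|<b$ are linearly independent, since their leading terms are.
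\end{proof}

\begin{lemma}\label{lemma:upper}
Let $\Delta=eD-\dv x^u$. Then $\dim W_u\leq\sum_{m=0}^{b-1}h(m/p,\Delta/p)$.
\end{lemma}

\begin{proof}
The Artin--Hasse series $\mathcal E(t)\in1+t\,\mathbb F_p[[t]]$ satisfies $\mathcal E'/\mathcal E=\sum_{i\geq0}t^{p^i-1}$. Since $b<p^2$, multiplication by $\mathcal E(\tau f)$ transforms $d+\tau\,df\wedge$, modulo $\tau^b$, into
\[
\delta=d-\tau^pf^{p-1}df\wedge{}.
\]
Consider on $X$ the complex with differential $\delta$
\[
\mathcal C=\bigoplus_{r\geq0}\tau^r\,\mathcal C_r,\qquad\mathcal C_r=\Omega_X^\bullet(\log D)(rF+\Delta).
\]
Let $\mathcal C_r^{\leq q}$ be the canonical truncation of $(\mathcal C_r,d)$, which consists of all forms of degree less than $q$ and of the closed forms of degree $q$. Put
\[
G^m=\bigoplus_{r\geq0}\tau^r\,\mathcal C_r^{\,\leq\, n+\lfloor(r-m)/p\rfloor}.
\]
Since $f^{p-1}df$ is a closed section of $\Omega^1_X(\log D)(pF)$, this is a decreasing filtration of $\mathcal C=G^0$ by subcomplexes.

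In degree $n$, the subcomplex $G^b$ consists exactly of the terms with $r\geq b$. All these sheaves are quasi-coherent when $\OO_X$ acts through Frobenius, and $U$ is affine. So multiplication by $\mathcal E(\tau f)$ identifies $H$ with $\HH^n(U,\mathcal C/G^b)$. The forms $\tau^r\mathcal E(\tau f)x^u\omega_i$, taken modulo $\tau^b$, are sections of $(\mathcal C/G^b)^n$ on the whole of $X$. Thus $W_u$ lies in the image of $\HH^n(X,\mathcal C/G^b)$, and
\[
\dim W_u\leq\sum_{m=0}^{b-1}\dim\HH^n(X,G^m/G^{m+1}).
\]

The summands which survive in $G^m/G^{m+1}$ are the $\tau^r\mathcal C_r^{\leq q}/\mathcal C_r^{\leq q-1}$ with $0\leq q\leq n$ and $r=m-p(n-q)\geq0$. Project each of them onto $\mathcal H^q(\mathcal C_r,d)[-q]$. This defines a morphism from $G^m/G^{m+1}$ to the complex whose terms are the sheaves
\[
\mathcal H^q(\mathcal C_{m-p(n-q)},d),\qquad q\geq n-m/p,
\]
and whose differential is $-f^{p-1}df\wedge$. It is a quasi-isomorphism, as one sees by filtering by the powers of $\tau$.

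For any integral divisor $A$ supported on $D$, the inclusion of $\Omega_X^\bullet(\log D)(p\lfloor A/p\rfloor)$ in $\Omega_X^\bullet(\log D)(A)$ is a quasi-isomorphism \cite[Lemma 3.3]{Ha}. The inverse Cartier operator therefore gives semilinear isomorphisms
\[
\Omega^q_X(\log D)(\lfloor A/p\rfloor)\ \simeq\ \mathcal H^q\big(\Omega_X^\bullet(\log D)(A),d\big).
\]
They are multiplicative and send $df$ to $f^{p-1}df$. Taking $A=(m-p(n-q))F+\Delta$, we identify the complex above with $K_{m/p,\Delta/p}$, up to the sign of the differential.
\end{proof}

\subsection{Limit spectrum {\em vs} Saito's distribution}

\begin{theorem}\label{theo:convex}
Let $f$ be a tame function on a smooth affine variety $U$, and let $x_1,\dots,x_n$ be units on $U$ which are local coordinates at the critical points of $f$. Then
\[
\int\varphi\,d\sigma_f\geq\int\varphi\,d\sigma^{(n)}
\]
for every continuous convex function $\varphi$ on $[0,n]$. In particular $\lim_kV(f_k)\geq n/12$, with equality if and only if $\sigma_f=\sigma^{(n)}$.
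\end{theorem}

\begin{proof}
Fix $\beta\in[0,n]$ and take $b=\lfloor p\beta\rfloor$. Lemmas \ref{lemma:lower} and \ref{lemma:upper} give
\[
\frac\mu{p^n}\sum_{\nu\in\Lambda}\Big(\frac bp-\frac{|\nu|}p\Big)_+\ \leq\ \frac1{p^{n+1}}\sum_{m=0}^{b-1}\sum_{u\in\Lambda}h\Big(\frac mp,\ \frac epD+\dv x^{-u/p}\Big),
\]
where $h$ is now computed over $\C$.

The term $\frac epD$ does not affect the limit as $p\to\infty$. Indeed, the integer parts which define $K_{\lambda,\dv x^a}$ are determined by those of the linear forms $\lambda N_i+\ord_{D_i}x^a$ in $(\lambda,a)$. If such a form is identically zero, adding $e/p<1$ changes nothing. Otherwise it changes the integer part only within distance $O(1/p)$ of finitely many hyperplanes. Letting $p\to\infty$, and using periodicity and (\ref{eq:sigma}), we get
\begin{equation}\label{eq:stoploss}
\int(\beta-\alpha)_+\,d\sigma^{(n)}(\alpha)\leq\int_0^\beta\sigma_f([0,\lambda])\,d\lambda=\int(\beta-\alpha)_+\,d\sigma_f(\alpha).
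\end{equation}

The two measures agree on affine functions. Every $\varphi$ is a uniform limit of sums of an affine function and of a nonnegative combination of functions $(\beta-\alpha)_+$. This proves the inequality.

Finally, $(\alpha-\frac n2)^2-2\int_0^n(\beta-\alpha)_+d\beta$ is affine in $\alpha\in[0,n]$. So equality of the variances forces equality in (\ref{eq:stoploss}) for all $\beta$, and then $\sigma_f=\sigma^{(n)}$.
\end{proof}

\subsection{Application to Laurent polynomials}

\begin{theorem}\label{theo:virtual}
Let $f$ be a tame Laurent polynomial and let $f_k(x)=f(x_1^k,\dots,x_n^k)$. Then $\sigma_f=\sigma^{(n)}$ if and only if $f$ is nondegenerate. In all cases $V(f_k)>n/12$ for all sufficiently large $k$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:convenient}, $f$ is convenient. If it is nondegenerate, so is $f_k$, whose Newton polytope is $kP$. Corollary \ref{coro:toric} gives $\hmu_{f_k}=k^{n-2}\hmu_f>0$, hence
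\begin{equation}\label{eq:scaling}
V(f_k)=\frac n{12}+\frac{\hmu_f}{6k^2\mu}.
\end{equation}
Thus $V(f_k)>n/12$, and $\sigma_f=\sigma^{(n)}$ by Theorem \ref{theo:convex}.

Assume now that $f$ is degenerate. General linear combinations of the $x_j\partial f/\partial x_j$ have Newton polytope $P$, and their truncations to some proper face have a common zero in the torus. By \cite[Theorem B]{Be}, this implies $\mu<\mu_P$.

Let $\lambda>0$ be small. For every real vector $a'\in\lambda P$ and every $i$ we have
\[
A_i+\lambda N_i+\ord_{D_i}x^{a'}\geq0 .
\]
If $A_i\geq1$, this holds because $\lambda$ is small. If $A_i=0$, it holds because $N_i=\max_P\langle v_i,\cdot\rangle$. So the forms $x^{a'-a}\omega_0$, for $a'\in\lambda P\cap(a+\Z^n)$, are independent sections of $K^n_{\lambda,\dv x^a}$. This is the only nonzero term of the complex, since $\lambda<1$. By (\ref{eq:sigma}),
\[
\sigma_f([0,\lambda])\geq\frac{\vol(\lambda P)}\mu=\frac{\mu_P}\mu\cdot\frac{\lambda^n}{n!}>\sigma^{(n)}([0,\lambda]).
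\]
Hence $\sigma_f\neq\sigma^{(n)}$, and $\lim_kV(f_k)>n/12$ by Theorem \ref{theo:convex}.
\end{proof}

\section{A Noether inequality in two variables}\label{sec:Noether}

\begin{theorem}\label{theo:Noether}
Let $f$ be a tame Laurent polynomial on $(\C^*)^2$ with Newton polygon $P$. Then $\hmu_f\geq\mu_{P^\circ}$. In other words (\ref{eq:Noether}) holds, and in particular $V(f)>1/6$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:convenient}, $f$ is convenient. Start from a smooth projective toric surface $X_0$ whose fan refines the normal fan of $P$. Blow up points of indeterminacy of $f$ until $f$ becomes a morphism $X_s\to\PP^1$. For each surface $X$ of this sequence, put
\[
\Phi(X)=c_1(c_1+F)+\sum_{i\in I_+}\frac{c_1D_i}{N_i}+\sum_{i\in I_0}D_i^2+\sum_{i<j}q(N_i,N_j)\,D_iD_j ,
\]
where $c_1=K_X+D$ and, for $M,N>0$,
\[
q(M,N)=\frac1{MN},\qquad q(N,0)=q(0,N)=-\frac{(N-1)^2}N,\qquad q(0,0)=3 .
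\]
Comparison with (\ref{eq:hmu}) gives $\hmu_f\geq\Phi(X_s)$. On $X_0$, the triangles with vertices $0$, $v_i/N_i$, $v_j/N_j$, for adjacent $D_i$ and $D_j$, have normalized volume $1/(N_iN_j)$ and tile $P^\circ$. So $\Phi(X_0)=\mu_{P^\circ}$, and it remains to show that no blow-up decreases $\Phi$.

The centre of a blow-up lies on $F$. Let $m\geq1$ be the multiplicity of $Z$ there and let $E$ be the exceptional curve. The new pole divisor is the pull-back of $F$ minus $mE$. Let $N'\geq0$ be its coefficient along $E$.

\begin{itemize}
\item {\em The centre lies on a single component $D_i$, with $N_i=N$.} Then $N'=N-m$, and $c_1$ is replaced by its pull-back plus $E$. So $c_1(c_1+F)$ increases by $m-1$, $c_1D_i$ increases by $1$, and $c_1E=-1$. If $N'>0$, the variation of $\Phi$ is
\[
m-1+\frac1N-\frac1{N'}+\frac1{NN'}=(m-1)\Big(1-\frac1{NN'}\Big)\geq0 .
\]
If $N'=0$, it is $N-1+\frac1N-1+q(N,0)=0$.
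\end{itemize}
In the other cases the centre is a node of $D$. Then $c_1$ is replaced by its pull-back, and the first two terms of $\Phi$ do not change.
\begin{itemize}
\item {\em The centre is in $D_i\cap D_j$, with $N_i=N>0=N_j$.} Again $N'=N-m$. If $N'>0$, the variation is
\[
-1+\frac1{NN'}+q(N',0)-q(N,0)=(m-1)\Big(1-\frac1{NN'}\Big)\geq0 .
\]
If $N'=0$, it is $-2+q(0,0)=1$.
\item {\em The centre is in $D_i\cap D_j$, with $N_i,N_j>0$.} Then $N'=N_i+N_j-m$. If $N'>0$, the variation is $m/(N_iN_jN')>0$.
\end{itemize}

We must exclude $N'=0$ in the last case. The dual graph of $D$ is a cycle of toric divisors with trees attached. If the node is an edge of the cycle, then $E$ is toric, and $N'>0$ because $f$ is convenient. Otherwise the edge separates the graph. Then $N'=0$ would disconnect the pole divisor on the blown-up surface, hence also on $X_s$. But the general fibre of $f$ is connected, since $H^1(U,f^{-1}(t);\Q)=0$. So all fibres of $X_s\to\PP^1$ are connected, a contradiction.
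\end{proof}

\noindent By \cite[Section 8]{D1}, equality holds if $f$ is nondegenerate and $P$ is Fano.

\section{Hertling's conjecture in four or more variables}\label{sec:counter}

Let $m\geq1$ and $g=\sum_{i=1}^3(y_i+y_i^{-4})$. The Laurent polynomial (\ref{eq:example}) is
\[
f=g(y)+y_1y_2y_3\,\frac{(x-1)^{2m}}{x^m},
\]
and we regard it as a sum of seven terms. Let $Q=[-\frac14,1]^3$ be the polar of the Newton polytope of $g$, and put $\eta(u)=u_1+u_2+u_3-1$. At a vertex of $Q$ with $0$, $1$, $2$ or $3$ coordinates equal to $-\frac14$, the function $\eta$ takes the value $2$, $\frac34$, $-\frac12$ or $-\frac74$ respectively.

\subsection{A compactification}

Consider on $(\PP^1)^4$ the normal crossing divisor given by $y_i\in\{0,\infty\}$ and $x\in\{0,1,\infty\}$. The support of its cone complex consists of three half-spaces $\R^3\times\R_{\geq0}$, indexed by $a\in\{0,1,\infty\}$ and glued along $\R^3$. The point $(u,s)$ of the half-space $a$ is the monomial valuation for which $y_i$ has pole order $u_i$ and a local coordinate at $x=a$ vanishes to order $s$. The pole orders of the seven terms are linear forms, whose maximum is
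\[
N(u,s)=\max\big(u_1,-4u_1,\ u_2,-4u_2,\ u_3,-4u_3,\ u_1+u_2+u_3+\varepsilon_as\big),
\]
where $\varepsilon_0=\varepsilon_\infty=m$ and $\varepsilon_1=-2m$. The function $N$ is positive except on the ray $\rho=\{u=0\}$ of the half-space $1$.

Choose a projective unimodular subdivision such that $N$ is linear on each cone. Let $X$ be the corresponding toroidal modification of $(\PP^1)^4$. The ray $\rho$ gives the closure $S$ of $\{x=1\}\subset U=(\C^*)^4$. The other rays, with primitive generators $v_i$, give the components $D_i$ of $D=X\setminus U$. The stratum $O_\sigma$ of $D+S$ attached to a cone $\sigma$ is a torus if $\sigma\not\subset\R^3$. Otherwise it is the product of a torus and $\PP^1\setminus\{0,1,\infty\}$.

\begin{lemma}\label{lemma:tame}
The compactification $X$ is nondegenerate, $N_i=N(v_i)>0$ for all $i$, and $f$ is tame.
\end{lemma}

\begin{proof}
Let $O_\sigma\subset D$. Call a term {\em active} if its linear form equals $N$ on $\sigma$. View $f-t_0$ as a section of $\OO_X(\sum_iN(v_i)D_i)$. Its restriction to $O_\sigma$ is the sum of the active terms. These are monomials on the torus factor, with coefficients that vanish nowhere.

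Their exponents are the active linear forms, restricted to $\R^3$ if $\sigma\subset\R^3$, and they are linearly independent. Indeed, $u_i$ and $-4u_i$ are never both active, $\varepsilon_a\neq0$, and $\eta$ vanishes at no vertex of $Q$. Hence $N_i=N(v_i)$, and $Z$ is smooth along $O_\sigma$ and transverse to it. So $X$ is nondegenerate.

Near a boundary point, the closure of the graph of $f$ in $X\times\C$ is given by $z_0=(t-t_0)\prod_iz_i^{N_i}$. Here $z_0$ and the $z_i$ are local coordinates defining $Z$ and the $D_i$. So this closure is smooth over $\C$ along its boundary, and the boundary is a relative normal crossing divisor. There are therefore no vanishing cycles at infinity. Finally, $df$ does not vanish along $D$ as a section of $\Omega_X^1(\log D)(F)$. The critical set of $f$ is thus compact, hence finite.
\end{proof}

\subsection{The number $\hmu_f$}

\begin{theorem}\label{theo:example}
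The tame Laurent polynomial (\ref{eq:example}) satisfies
\[
\hmu_f=-\frac14+\frac{3371}{8m}.
\]
In particular $V(f)<(\alpha_\mu-\alpha_1)/12=1/3$ for $m\geq1686$.
\end{theorem}

\begin{proof}
Let $L$ be the class of a fibre of $x:X\to\PP^1$. We have $\Omega_X^1(\log(D+S))\simeq\OO_X^3\oplus\OO_X(L)$ and $LS=0$. So the total Chern class of $\Omega^1_X(\log D)$ is $(1+L)(1-S)=1+L-S$. Thus $c_3=0$ and $c_1=\sum_iA_iD_i$, where $A_i$ is the $s$-coordinate of $v_i$ if $v_i$ lies in the half-space $1$, and $A_i=0$ otherwise. By (\ref{eq:hmu}) and (\ref{eq:GB}),
\begin{equation}\label{eq:twosums}
\hmu_f=-\sum_iA_i\,\chi(D_i^\circ\setminus Z)+\sum_{i<j}\frac{\gcd(N_i,N_j)^2}{N_iN_j}\,\chi(D_{ij}^\circ\setminus Z).
\end{equation}
Let $\sigma$ be the cone spanned by the $v_i$, $i\in J$. Then $D_J^\circ$ is the union of $O_\sigma$ and, if $\sigma+\rho$ is a cone of the subdivision, of $O_{\sigma+\rho}\subset S$.

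Consider a sum of $r$ monomials with affinely independent exponents on a torus of dimension $d$. The complement of its zero set has Euler characteristic $0$ if $r\leq d$. If $r=d+1$, the Euler characteristic is $(-1)^d$ times the normalized volume of the Newton simplex. A factor $\PP^1\setminus\{0,1,\infty\}$ multiplies these numbers by $-1$.

Represent $D_i$ by the point $v_i/N_i$, which lies on the boundary of one of the polyhedra $\{N\leq1\}$:
\[
R_1=\{u\in Q,\ 2ms\geq\eta(u)_+\},\qquad R_a=\{u\in Q,\ 0\leq ms\leq-\eta(u)\}\quad(a=0,\infty).
\]
These have the common face $Q_-=Q\cap\{\eta\leq0\}$ at $s=0$. Give each vertex or edge the weight of the simplex formed by its active exponents. By the argument of Corollary \ref{coro:toric}, the strata outside $S$ contribute to (\ref{eq:twosums}) as follows. A vertex $(u,s)$ of $R_1$ of weight $w$ gives $sw$ in the first sum. A segment $[v_i/N_i,v_j/N_j]$ of the subdivision lying on an edge of weight $w$ gives $w$ times its length in the second sum. The other strata outside $S$ give zero.

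A vertex or an edge of $Q$ has weight $4^r$, where $r$ is the number of its coordinates which are identically $-\frac14$. Let $a_\pm$ be the sum of $w(z)|\eta(z)|$ over the vertices $z$ of $Q$ with $\pm\eta(z)>0$. Let $\ell_\pm$ be the weighted length of the part of the edges of $Q$ where $\pm\eta>0$. Let $\ell_0$ be the weighted perimeter of the hexagonal facet $\{\eta=0\}$ of $Q_-$. We find
\begin{align*}
a_+&=2+3\cdot4\cdot\tfrac34=11, & a_-&=3\cdot16\cdot\tfrac12+64\cdot\tfrac74=136,\\
\ell_+&=3\cdot\tfrac54+6\cdot4\cdot\tfrac34=\tfrac{87}4, & \ell_-&=6\cdot4\cdot\tfrac12+3\cdot16\cdot\tfrac54=72,\\
\ell_0&=3\cdot\tfrac12+3\cdot4\cdot\tfrac34=\tfrac{21}2 .
\end{align*}
Here is the list of all contributions to (\ref{eq:twosums}).
\begin{enumerate}
\item The vertices of $R_1$ with $s>0$ are the points $(z,\eta(z)/2m)$, where $z$ is a vertex of $Q$ with $\eta(z)>0$. Their weight is $2m\,w(z)$. They give $a_+$.
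\item The edges of $Q_-$ give $\ell_-+\ell_0$.
\item The other bounded edges of $R_1$ lie over the part of the edges of $Q$ where $\eta>0$. Since $\eta$ has slope $\pm1$ along each edge of $Q$, the weights are unchanged and the lengths are divided by $2m$. They give $\ell_+/2m$.
\item In the same way, the slanted edges of $R_0$ give $\ell_-/m$, and its vertical edges give $a_-/m$. The same holds for $R_\infty$.
\item The threefold $S$ is a toric compactification adapted to $g$, and $g$ has pole order $N_i$ along $D_i\cap S$. By Corollary \ref{coro:toric}, the one-dimensional strata of $S$ give $-\hmu_g=-(\ell_++\ell_-)$ in the second sum.
\item Over each vertex $z$ of $Q$, the polyhedron $R_1$ has an unbounded edge of weight $w(z)$, starting at $s=\eta(z)_+/2m$. Let $v_i/N_i=(z,s_z)$ be its last subdivision point. The edge gives $w(z)(s_z-\eta(z)_+/2m)$ in the second sum. The stratum $D_i^\circ\cap S$ gives $-w(z)s_z$ in the first sum, and the two-dimensional strata of $S$ not obtained in this way give zero. The total is $-a_+/2m$.
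\end{enumerate}
Adding up, we get
\[
\hmu_f=(a_++\ell_0-\ell_+)+\frac{\ell_+-a_+}{2m}+\frac{2(\ell_-+a_-)}m=-\frac14+\frac{43}{8m}+\frac{416}m .
\]
The last assertion follows from Theorem \ref{theo:formula} and Lemma \ref{lemma:convenient}.
\end{proof}

\begin{corollary}\label{coro:false}
For every $n\geq4$ there is a tame Laurent polynomial in $n$ variables whose variance is smaller than $(\alpha_\mu-\alpha_1)/12=n/12$.
\end{corollary}

\begin{proof}
Take $f$ as above with $m\geq1686$, and put $\tilde f=f+\sum_{i=4}^{n-1}(y_i^k+y_i^{-k})$. The proof of Lemma \ref{lemma:tame} applies with $Q$ replaced by $Q\times[-\frac1k,\frac1k]^{n-4}$, so $\tilde f$ is tame. By the K\"unneth formula \cite{CY}, the spectral numbers of a sum of functions in separate variables are the sums of their spectral numbers. So the variances add. Formula (\ref{eq:scaling}), applied to $y+y^{-1}$, gives
\[
V(\tilde f)=V(f)+(n-4)\Big(\frac1{12}+\frac1{6k^2}\Big),
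\]
and this is smaller than $n/12$ for large $k$.
\end{proof}

\begin{thebibliography}{BKL}

\bibitem[AS]{AS} P. Almir\'on, M. Schulze, {\em Limit spectral distribution for non-degenerate hypersurface singularities}, arXiv:2012.06360.

\bibitem[Ba]{Ba} V. Batyrev, {\em Stringy Hodge numbers and Virasoro algebra}, Math. Res. Lett. 7 (2000).

\bibitem[BS]{BS} V. Batyrev, K. Schaller, {\em Stringy Chern classes of singular toric varieties and their applications}, arXiv:1607.04135.

\bibitem[BKL]{BKL} E. Becerra, L. Katzarkov, E. Lupercio, {\em The geometry of spectral variance}, arXiv:2612.15244.

\bibitem[Be]{Be} D. N. Bernstein, {\em The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975).

\bibitem[Br]{Br} T. Br\'elivet, {\em The Hertling conjecture in dimension 2}, arXiv:math/0405489.

\bibitem[CY]{CY} K.-C. Chen, J.-D. Yu, {\em The K\"unneth formula for the twisted de Rham and Higgs cohomologies}, SIGMA 14 (2018), 055.

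\bibitem[CLS]{CLS} D. Cox, J. Little, H. Schenck, {\em Toric varieties}, Graduate Studies in Mathematics 124, AMS, 2011.

\bibitem[D1]{D1} A. Douai, {\em Global spectra, polytopes and stacky invariants}, arXiv:1603.08693.

\bibitem[D2]{D2} A. Douai, {\em On the lower bounds of the variance of a reflexive polytope}, arXiv:2611.41076.

\bibitem[DS]{DS} A. Douai, C. Sabbah, {\em Gauss-Manin systems, Brieskorn lattices and Frobenius structures (I)}, Ann. Inst. Fourier 53 (2003).

\bibitem[ESY]{ESY} H. Esnault, C. Sabbah, J.-D. Yu, {\em $E_1$-degeneration of the irregular Hodge filtration}, with an appendix by M. Saito, J. Reine Angew. Math. 729 (2017).

\bibitem[Ha]{Ha} N. Hara, {\em A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998).

\bibitem[He]{He} C. Hertling, {\em Frobenius manifolds and variance of the spectral numbers}, in: New developments in singularity theory, Kluwer, 2001.

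\bibitem[K]{K} A. G. Kouchnirenko, {\em Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976).

\bibitem[LW]{LW} A. Libgober, J. Wood, {\em Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. 32 (1990).

\bibitem[MZ]{MZ} H. Ma, H. Zuo, {\em The quotient of Milnor number by Tjurina number of hypersurface singularities in arbitrary characteristic}, arXiv:2604.17757.

\bibitem[OV]{OV} A. Ogus, V. Vologodsky, {\em Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106 (2007).

\bibitem[QZ]{QZ} Y. Qin, D. Zhang, {\em Classical and irregular Hodge numbers}, arXiv:2603.06040.

\bibitem[Sab]{Sab} C. Sabbah, {\em Hypergeometric periods for a tame polynomial}, Port. Math. 63 (2006).

\bibitem[SY]{SY} C. Sabbah, J.-D. Yu, {\em On the irregular Hodge filtration of exponentially twisted mixed Hodge modules}, Forum Math. Sigma 3 (2015).

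\bibitem[Sa]{Sa} K. Saito, {\em The zeroes of characteristic function $\chi_f$ for the exponents of a hypersurface isolated singular point}, Adv. Stud. Pure Math. 1 (1983).

\bibitem[Yu]{Yu} J.-D. Yu, {\em Irregular Hodge filtration on twisted de Rham cohomology}, Manuscripta Math. 144 (2014).

\end{thebibliography}

\end{document}
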